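\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\tilde p}
\newcommand{\tM}{\tilde M}
\newcommand{\q}[1]{q_{\mathtt{#1}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dt}{det}

\begin{document}

\title[Local equations of phylogenetic varieties]{Local equations of phylogenetic varieties in degree independent of the number of states}
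\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An equivariant model of evolution is given by a group of permutations of the states. We prove that, on any tree, its variety is a local complete intersection at the biologically meaningful points, with equations whose degree is bounded in terms of the largest multiplicity $m$ of the permutation representation alone. If $m=1$, as in the Kimura 3-parameter model, the bound is three for every group, abelian or not. On trees without trivalent nodes it is $m+1$. Both values are optimal. We also prove that quadrics and cubics define the Kimura variety of a trivalent tree at every one of its smooth points, and that no fixed degree has this property for all cyclic groups.
\end{abstract}

\maketitle

\section{Introduction}

A Markov model of evolution on a tree $T$ defines an algebraic variety, and the polynomials vanishing on it, the \emph{phylogenetic invariants}, can be used to test whether data fit the tree. Full sets of generators of the ideal are very large, and for most models they are unknown. For inference it is enough to describe the variety near the points with biological meaning. There one asks for as few equations as the codimension allows, of the lowest possible degree.

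Casanellas and Fern\'andez-S\'anchez \cite{CF08} gave such a description for the Kimura 3-parameter model on trivalent trees: at the points with positive Fourier coordinates, the variety is a local complete intersection of quadrics and quartics. With Micha{\l}ek they extended it in two directions. For the group-based model of $\ZZ/(a_1)\times\dots\times\ZZ/(a_k)$ they obtained degree $\max(3,a_1,\dots,a_k)$ on the torus where no Fourier coordinate vanishes \cite[Theorem 6.1]{CFM15}. For the equivariant models of Draisma and Kuttler \cite{DK09} they constructed a complete intersection near the generic points of no evolution \cite{CFM17}. This second construction depends on a hypothesis on star trees, which they checked for the usual DNA models on trivalent trees, with equations of degree at most $13$. An equivariant variety is also a component of a linear section of the general Markov variety \cite{CF23}, but the invariants of the latter have degree greater than the number of states.

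Our main goal is to bound the degree independently of the number of states. Let $G$ be any group of permutations of the states, and let $m$ be the largest multiplicity of an irreducible representation in the permutation representation. We prove that, for every tree and at every distribution given by a positive root distribution and invertible transition matrices, the variety is a local complete intersection of forms of degree at most $D$ (Theorem \ref{main}), where
\begin{center}
\begin{tabular}{ll}
$D=3m^4+3m$ & in all cases,\\
$D=3$ & if $m=1$,\\
$D=2m+1$ & if $G$ is abelian,\\
$D=6m$ & if $G$ acts freely,\\
$D=m+1$ & if $T$ has no trivalent node.
\end{tabular}
\end{center}
No hypothesis on stars is needed. The case $m=1$ consists of all equivariant models whose transition matrices commute. It contains the Jukes--Cantor and Kimura models and the model of every finite abelian group, as well as models with no underlying abelian group. In this case one complete intersection serves at all the points, as in \cite{CF08}. The second and last bounds are optimal, and the third and fourth have the right order. We do not determine the optimal growth in the first line, where our lower bound is $m+2$ (Proposition \ref{lower}).

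For the Kimura model we also remove the restriction on the point. On a trivalent tree, the variety is a local complete intersection of quadrics and cubics at \emph{every} smooth point, on the torus or not (Theorem \ref{kimura}). For cyclic groups, in contrast, smooth points can require arbitrarily high degree (Proposition \ref{cyclic}).

Several of our tools are known. Commutation relations go back to Strassen \cite{Str83}, and their use with simultaneous diagonalization to recover the parameters is due to Chang \cite{Cha96} and to Allman and Rhodes \cite{AR03}. Splitting the edge invariants into isotypic blocks, and passing from stars to trees, follows \cite{DK09,CFM17}. The difficulty lies at the trivalent nodes, where the natural identities have one denominator for each irreducible constituent. Our main step breaks these identities into short ones, each of which still holds on the model (Lemma \ref{short}).

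The paper is organized as follows. Section 2 fixes the notation. In section 3 we find rational identities that determine the tangent space. In section 4 we turn them into polynomials of low degree, and prove the main theorem and the lower bounds. Section 5 deals with the smooth points outside the torus.

\section{Preliminaries}

Let $T$ be a tree with leaves $1,\dots,n$, where $n\ge3$, whose interior nodes have degree at least three. We root it at an interior node $r$, and each edge $e$ goes from $s(e)$ to $t(e)$, away from $r$. The \emph{branches} at a node $v$ are the components of $T\setminus v$. A \emph{star} is a tree with one interior node, and the \emph{tripod} is the star with three leaves.

\subsection{Equivariant models}
Let $\Sigma$ be a set of $\kappa$ states, $S=\C^\Sigma$, and $\one\in S$ the vector of ones. Let $\Par(T)$ be the affine space of tuples $\theta=(\pi,(M^e)_e)$, where $\pi\in S$ and each $M^e$ is a complex $\Sigma\times\Sigma$ matrix with $M^e\one=\one$. Define $\varphi:\Par(T)\to S^{\otimes n}$ by
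\[
\varphi(\theta)_{i_1\dots i_n}=\sum \pi_{i_r}\prod_e M^e_{i_{s(e)},i_{t(e)}},
\]
where the sum is over the states at the interior nodes.

A group $G$ of permutations of $\Sigma$ acts on both spaces, and $\varphi$ is equivariant. Let $\cA$ be the algebra of matrices commuting with $G$. It is closed under transposition. The fixed locus $\Par_G(T)$ is given by $\pi\in S^G$ and $M^e\in\cA$. The variety of the model is the irreducible cone
\[
V=\overline{\varphi(\Par_G(T))}\subset\cL:=(S^{\otimes n})^G .
\]
Its ideal $I(V)$ and its codimension are taken in $\cL$. For the tripod we write $V_3\subset\cL_3$. The variety $W$ studied in \cite{CF08} is the section of $V$ where the coordinates sum to one. As $V$ is a cone, smoothness and local equations pass between $V$ and $W$.

Write $S=\bigoplus_\rho N_\rho\otimes\C^{m_\rho}$, where $N_\rho$ runs over the irreducible representations of $G$, and put
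\[
m=\max_\rho m_\rho .
\]
Then $\cA=\bigoplus_\rho\operatorname{End}(\C^{m_\rho})$, so $S$ is a direct sum of $\cA$-stable subspaces of dimension at most $m$. We denote by $\Pi_\rho$ the isotypic projector, on $S$ or on any tensor power. On $S$ it is central in $\cA$, and $(\Pi_\rho)_{ij}=0$ unless $i$ and $j$ lie in the same orbit. For $B\in\cA$ and $m_\rho>0$, let $\dt_\rho B$ be the determinant of the $\rho$-block of $B$, a form of degree $m_\rho$. The entries of $(\dt_\rho B)\,\Pi_\rho B^{-1}$ are forms of degree $m_\rho-1$ in $B$.

\subsection{Biologically meaningful points}
\begin{defn}
A point $p=\varphi(\theta)$ with $\theta\in\Par_G(T)$ is \emph{biologically meaningful}, or just \emph{meaningful}, if $\pi$ is a positive probability vector and all the $M^e$ are invertible stochastic matrices.
\end{defn}

This includes the parameters considered in \cite{CF08}. The multiples of meaningful points are Zariski dense in $V$, so a form vanishing at the meaningful points lies in $I(V)$.

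At a meaningful point the distribution at each node is positive and $G$-invariant, since an invertible stochastic matrix has no zero column. By Bayes' formula, the transition matrix between any two nodes is an invertible stochastic element of $\cA$. Hence, if we choose one leaf in each branch at $v$, the marginal on these leaves is a meaningful point for a star. Its parameters are the distribution at $v$ and the transition matrices from $v$ to the chosen leaves.

For a tensor $p$ and disjoint nonempty sets of leaves $I,J$, let $p_{I,J}$ be the marginal of $p$ on $I\cup J$, written as a matrix with rows $\Sigma^I$ and columns $\Sigma^J$. If $p\in\cL$, this matrix is $G$-equivariant. If $p$ is meaningful, $p_{i,j}$ is invertible for any two leaves $i\neq j$.

\subsection{Fourier coordinates}\label{fourier}
The model is \emph{group-based} if $G$ is abelian and simply transitive. Let $H$ be its character group, written additively. A \emph{flow} is a tuple $x\in H^n$ with sum zero, and $x_e$ denotes the sum of its entries at the leaves below $e$. The space $\cL$ has coordinates $q_x$ indexed by the flows, in which $V$ is the closure of the image of
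\begin{equation}\label{monomial}
q_x=\prod_e P^e_{x_e},
\end{equation}
and $W=V\cap\{q_0=1\}$; see \cite{ES93,SS05}. In each degree, $I(V)$ is spanned by differences of monomials with the same image under \eqref{monomial}. We have $\dim V_3=3\kappa-2$, so $\codim V_3=(\kappa-1)(\kappa-2)$ \cite[\S2.2]{CFM15}. The Kimura 3-parameter model is the case $H=\ZZ/(2)\times\ZZ/(2)=\{\mathtt A,\mathtt C,\mathtt G,\mathtt T\}$, with $\mathtt A=0$.

Summing a flow $x$ over each branch at $v$ gives a flow $x|_v$ on the star at $v$. We use the same notation for monomials.

Let $\Phi$ be a nonempty set of flows defined by conditions $x_e\in H_e$, with $H_e\subset H$, and let $\one_\Phi$ be its indicator vector. Coordinatewise multiplication by $\one_\Phi$ sets some parameters to zero, so it maps $V$ onto $V\cap\C^\Phi$. Therefore $V\cap\C^\Phi$ is the closure of the orbit of $\one_\Phi$ under the torus of parameters. This orbit is a closed subgroup of $(\C^*)^\Phi$, so it equals $V\cap(\C^*)^\Phi$.

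\section{The geometry at the meaningful points}

Fix a meaningful point $p=\varphi(\theta)$, and work over $\C[\eps]$ with $\eps^2=0$. We say that a tensor $\tp=p+\eps f$ \emph{lifts} if $\tp=\varphi(\tilde\theta)$ for some $\C[\eps]$-point $\tilde\theta$ of $\Par(T)$ that reduces to $\theta$. This means that $f$ is in the image of $d\varphi_\theta$. We do not require $\tilde\theta$ to be $G$-invariant.

\begin{lem}\label{criterion}
Let $\cF\subset I(V)$. Suppose that every $p+\eps f$, with $f\in\cL$, at which $\cF$ vanishes lifts. Then $V$ is smooth at $p$, and some $\codim V$ elements of $\cF$ generate $I(V)$ in $\OO_{\cL,p}$.
\end{lem}

\begin{proof}
Let $Z\supset V$ be the subscheme of $\cL$ defined by $\cF$. Each $f\in T_pZ$ has the form $d\varphi_\theta(\xi)$. Since $\theta$ and $f$ are $G$-invariant, we may average $\xi$ over $G$ and assume that it is tangent to $\Par_G(T)$. Thus $\dim T_pZ$ is at most the rank of the differential of $\varphi|_{\Par_G(T)}$, which is at most $\dim V$. It follows that $\OO_{Z,p}$ is regular of dimension $\dim V$. In particular it is a domain, so it equals its quotient $\OO_{V,p}$. Now choose $\codim V$ elements of $\cF$ with independent differentials at $p$.
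\end{proof}

\subsection{Three identities}
Suppose that, for some interior node $v$, no branch at $v$ meets both $I$ and $J$. For $i\in I$ and $j\in J$, the meaningful points satisfy
\begin{equation}\label{split}
p_{I,J}=p_{I,j}\,p_{i,j}^{-1}\,p_{i,J}.
\end{equation}
Indeed, conditioning on $v$ gives $p_{I,J}=XY$, where $X$ has $\kappa$ columns. Then $p_{I,j}=XY_j$, $p_{i,J}=X_iY$ and $p_{i,j}=X_iY_j$, where the square matrices $X_i,Y_j$ are marginals of $X,Y$.

The other two identities concern the tripod. Let $\delta_\pi=\sum_i\pi_i\,e_i^{\otimes3}$ and $\delta=\delta_\one$. A meaningful point of the tripod is
\begin{equation}\label{tripod}
\tau=\bigl((M^1)^t\otimes(M^2)^t\otimes(M^3)^t\bigr)\,\delta_\pi .
\end{equation}
For any $\tau\in S^{\otimes3}$ and $w\in S$, let $P(w)=(\sum_k\tau_{ijk}w_k)_{i,j}$. In particular $P(\one)=\tau_{1,2}$. At the point \eqref{tripod} we have $P(w)=(M^1)^t\diag(\pi)\diag(M^3w)M^2$, whence the commutation relations
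\begin{equation}\label{comm}
P(w)\,\tau_{1,2}^{-1}\,P(w')=P(w')\,\tau_{1,2}^{-1}\,P(w)\qquad(w,w'\in S).
\end{equation}

Next put $U=\tau_{1,2}^{-1}$, $U'=\tau_{1,3}^{-1}$ and $U''=\tau_{2,3}^{-1}$. Summing over $a,a',b,b',c,c'\in\Sigma$, define
\begin{align*}
\Delta(\tau)_{ijk}&=\sum\tau_{ibc}\,\tau_{ajc'}\,\tau_{a'b'k}\;U_{ba}\,U'_{ca'}\,U''_{c'b'},\\
\Theta(\tau)_{ijk}&=\sum\tau_{ibc}\,\tau_{ab'c'}\,\tau_{a'jk}\;U_{ba}\,U'_{c'a'}\,U''_{cb'}.
\end{align*}
Let $g=X_1\otimes X_2\otimes X_3$, where the $X_l$ are invertible with column sums one. Replacing $\tau$ by $g\tau$ replaces $\tau_{l,l'}$ by $X_l\tau_{l,l'}X_{l'}^t$. The matrices $X_l$ then cancel at all the summed indices, so
\begin{equation}\label{cov}
\Delta(g\tau)=g\Delta(\tau),\qquad\Theta(g\tau)=g\Theta(\tau).
\end{equation}
Since $\Delta(\delta_\pi)=\Theta(\delta_\pi)=\delta$, the meaningful points satisfy
\begin{equation}\label{triangle}
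\Delta(\tau)=\Theta(\tau).
\end{equation}

\subsection{The case of stars}

\begin{lem}\label{star}
Let $T$ be a star with $n$ leaves. Then $\tp=p+\eps f$ lifts in each of the following cases:
\begin{enumerate}
\item[(i)] $n=3$ and $\tp$ satisfies \eqref{triangle};
\item[(ii)] $n=3$ and $\tp$ satisfies \eqref{comm};
\item[(iii)] $n\ge4$ and $\tp$ satisfies all the identities \eqref{split}.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{cov} we may assume that all $M^l$ are the identity, so $p=\delta_\pi$. Let $i,j,k$ be distinct. Each term of the $\eps$-coefficient of $\Delta(\tp)_{ijk}$ perturbs one of the six factors. The other five are diagonal and force two of $i,j,k$ to coincide, so this coefficient is zero. In $\Theta(\tp)_{ijk}$ the perturbed factor must be $\tau_{a'jk}$, and the coefficient is $f_{ijk}/\pi_i$. Hence
\begin{equation}\label{distinct}
f_{ijk}=0\qquad\text{whenever $i,j,k$ are distinct.}
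\end{equation}
The tensors with this property are spanned by the $e_k^{\otimes3}$, the $(e_i-e_k)\otimes e_k\otimes e_k$, and their images under permutations of the factors. All of these lie in the image of $d\varphi_\theta$: vary $\pi_k$, or row $k$ of one matrix.

(ii) and (iii). For $l\ge3$, let $P_l(w)$ be the marginal of $\tp$ on $\{1,2,l\}$, contracted with $w$ at the leaf $l$. Put $A_l(w)=\tp_{1,2}^{-1}P_l(w)$. Then
\[
A_l(w)\equiv(M^2)^{-1}\diag(M^lw)\,M^2\pmod\eps .
\]
The contraction of $\tp$ with $w_3,\dots,w_n$ at the leaves $3,\dots,n$ is
\begin{equation}\label{product}
\tp_{1,2}\,A_3(w_3)\cdots A_n(w_n).
\end{equation}
For $n=3$ this is the definition. For $n\ge4$ it follows from \eqref{split} with $i=1$, $j=2$, $I=\{1,3,\dots,l-1\}$ and $J=\{2,l\}$, for $l=4,\dots,n$. In case (ii) the matrices $A_3(w)$ commute with each other. In case (iii), comparing \eqref{split} for $\{1,l\},\{2,l'\}$ and for $\{1,l'\},\{2,l\}$ shows that $A_l(w)$ commutes with $A_{l'}(w')$ whenever $l\ne l'$.

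Choose $w_0$ so that $M^3w_0$ has distinct entries. There is then a matrix $\tM^2\equiv M^2$ such that $\tM^2A_3(w_0)(\tM^2)^{-1}$ is diagonal, and we scale its rows to have sum one. A matrix over $\C[\eps]$ that commutes with a diagonal matrix whose entries are distinct modulo $\eps$ is diagonal. So in case (ii), $\tM^2$ diagonalizes every $A_3(w)$. In case (iii) it diagonalizes every $A_l(w)$ with $l\ge4$. It then diagonalizes every $A_3(w)$ too, because some $A_4(w')$ has distinct eigenvalues modulo $\eps$.

In both cases $A_l(w)=(\tM^2)^{-1}\diag(\tM^lw)\tM^2$ for matrices $\tM^l\equiv M^l$. As $A_l(\one)$ is the identity, $\tM^l\one=\one$. Finally, the column sums of $\tp_{1,2}(\tM^2)^{-1}$ form a vector $\tilde\pi\equiv\pi$. We can therefore write this matrix as $(\tM^1)^t\diag(\tilde\pi)$, with $\tM^1\equiv M^1$ and $\tM^1\one=\one$. Now \eqref{product} says that $\tp=\varphi(\tilde\pi,\tM^1,\dots,\tM^n)$.
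\end{proof}

\subsection{The general case}
A \emph{triple at} a trivalent node $v$ consists of one leaf from each branch at $v$. We fix one triple at each trivalent node.

\begin{prop}\label{tree}
If $\tp$ satisfies all the identities \eqref{split} and its marginals on the fixed triples lift, then $\tp$ lifts.
\end{prop}

\begin{proof}
We first show that the marginals on all triples lift. Suppose that the marginal on a triple $\{i\}\cup J$ at $v$ lifts. Let $j\in J$, and let $i'$ be another leaf in the branch of $i$. Summing \eqref{split} for $I=\{i,i'\}$ over the state at $i$ gives $\tp_{i',J}=N\tp_{i,J}$, where $N=\tp_{i',j}\tp_{i,j}^{-1}$. The matrix $N^t$ has row sums one. It reduces to $(M^i)^{-1}M^{i'}$, where $M^i,M^{i'}$ are the transition matrices from $v$. Replacing $\tM^i$ by $\tM^iN^t$ thus lifts the marginal on $\{i'\}\cup J$. Any triple at $v$ is reached by such changes.

We now use induction on the number of interior nodes. Stars are covered by the hypothesis and Lemma \ref{star}(iii). If $T$ is not a star, choose an interior node $v\ne r$ whose children form a set $J$ of leaves. Let $e$ be the edge into $v$ and $I$ the set of remaining leaves, and choose $i\in I$ and $j\in J$.

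Let $T'$ be obtained from $T$ by replacing $v$ and its children by the leaf $j$, with matrix $M^eM^j$. The marginal of $\tp$ on $I\cup\{j\}$ satisfies the hypotheses for $T'$, so it lifts. This gives $\tp_{I,j}=XK$, where $K\equiv M^eM^j$ is the lifted matrix at $j$, and $X$ is the joint table of $I$ and $s(e)$ computed from the other lifted parameters.

Likewise, the marginal on $\{i\}\cup J$ lifts for the star at $v$. This gives $\tp_{i,J}=X'Y$ and $\tp_{i,j}=X'\tM^j$, where row $k$ of $Y$ is the tensor product of the rows $k$ of the lifted matrices $\tM^l$, $l\in J$. By \eqref{split},
\[
\tp_{I,J}=X\,K(\tM^j)^{-1}\,Y .
\]
So $\tM^e=K(\tM^j)^{-1}$ completes a lift of $\tp$.
\end{proof}

\section{Local complete intersection}

We now replace the identities of section 3 by forms of low degree in $I(V)$. Every denominator that we clear is nonzero at the meaningful point $p$, and hence a unit at $p+\eps f$. Clearing it therefore loses no information.

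\subsection*{Generators from splits}
On $\cL$ all the matrices in \eqref{split} are equivariant. So \eqref{split} is equivalent to the identities
\[
p_{I,J}\,\Pi_\rho=p_{I,j}\,(\Pi_\rho\,p_{i,j}^{-1})\,p_{i,J},
\]
one for each $\rho$. If $m_\rho=0$, the right side is zero and the equations are linear. Otherwise we multiply by $\dt_\rho p_{i,j}$ and obtain forms of degree $m_\rho+1$. Let $\cF_0\subset I(V)$ be the set of all these forms. Their degree is at most $m+1$.

\subsection*{Generators from trivalent nodes}
In \eqref{comm} and \eqref{triangle}, many blocks of an inverse matrix can contribute to one entry. The next lemma lets us treat them a few at a time.

\begin{lem}\label{short}
Let $C_1,\dots,C_s$ be rational maps from $\cL_3$ to $S^{\otimes k}$, defined at $\delta$ and at the meaningful points, with $\sum_iC_i(\delta)=0$. Suppose that for each meaningful $\tau$ there is $g\in\cA^{\otimes k}$ such that $C_i(\tau)=g\,C_i(\delta)$ for all $i$. Then the identity $\sum_iC_i=0$ is a linear combination of identities
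\begin{equation}\label{circuit}
\sum_i c_i\,\mathrm{pr}\circ C_i=0,
\end{equation}
each of which holds at all meaningful points. Here $\mathrm{pr}$ is a linear projection and at most $m^k+1$ of the constants $c_i$ are nonzero.
\end{lem}

\begin{proof}
Write $S^{\otimes k}$ as a direct sum of $\cA^{\otimes k}$-stable subspaces $E$ of dimension at most $m^k$. The projections $\mathrm{pr}_E$ commute with $\cA^{\otimes k}$. Hence every linear relation among the vectors $\mathrm{pr}_EC_i(\delta)$ also holds among the vectors $\mathrm{pr}_EC_i(\tau)$, for all meaningful $\tau$.

Choose a maximal independent subfamily of the vectors $\mathrm{pr}_EC_i(\delta)$, and express each of the others in terms of it. The resulting relations have at most $\dim E+1$ terms. They span all the relations, including the one with all coefficients equal to one. Summing over $E$ gives the claim.
\end{proof}

\begin{prop}\label{gens}
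There is a set $\cF_3\subset I(V_3)$ of forms of degree at most $D$ that satisfies the hypothesis of Lemma \ref{criterion} at every meaningful point of the tripod, where
\begin{enumerate}
\item[(a)] $D=3m^4+3m$ for any $G$;
\item[(b)] $D=3$ if $m=1$;
\item[(c)] $D=2m+1$ if $G$ is abelian;
\item[(d)] $D=6m$ if $G$ acts freely;
\item[(e)] $D=m+1$ if $G$ acts freely and $|G|\le2$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{star}, it suffices to find forms in $I(V_3)$ that imply \eqref{triangle} or \eqref{comm}. The indices $\rho,\sigma,\nu,\alpha$ run over the constituents of $S$.

(a) Define $\Delta_{\rho\sigma\nu}$ and $\Theta_{\rho\sigma\nu}$ by replacing $U,U',U''$ with $\Pi_\rho U$, $\Pi_\sigma U'$, $\Pi_\nu U''$ in $\Delta$ and $\Theta$. These maps are homogeneous of degree zero. They have the denominator $\dt_\rho\tau_{1,2}\,\dt_\sigma\tau_{1,3}\,\dt_\nu\tau_{2,3}$, of degree at most $3m$. Since the projectors are central in $\cA$, the maps satisfy \eqref{cov} when $X_1,X_2,X_3\in\cA$. As $\pi$ is constant on orbits, we find
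\begin{equation}\label{values}
\begin{aligned}
\Delta_{\rho\sigma\nu}(\delta_\pi)_{ijk}&=(\Pi_\rho)_{ij}(\Pi_\sigma)_{ik}(\Pi_\nu)_{jk},\\
\Theta_{\rho\sigma\nu}(\delta_\pi)_{ijk}&=\mathrm{Id}_{jk}\sum_l(\Pi_\rho)_{il}(\Pi_\nu)_{il}(\Pi_\sigma)_{lj}.
\end{aligned}
\end{equation}
These values do not depend on $\pi$. So the value of each map at the point \eqref{tripod} is $(M^1)^t\otimes(M^2)^t\otimes(M^3)^t$ applied to its value at $\delta$.

Lemma \ref{short} therefore applies, with $k=3$, to the maps $C_{\rho\sigma\nu}=\Delta_{\rho\sigma\nu}-\Theta_{\rho\sigma\nu}$, whose sum is $\Delta-\Theta$. Clearing the denominators in \eqref{circuit} gives forms of degree at most $3m(m^3+1)$ that imply \eqref{triangle}.

(b) Regard
\[
C_\rho(\tau):(w,w')\longmapsto P(w)\,\Pi_\rho\tau_{1,2}^{-1}P(w')-P(w')\,\Pi_\rho\tau_{1,2}^{-1}P(w)
\]
as an element of $S^{\otimes4}$. Then \eqref{comm} reads $\sum_\rho C_\rho=0$. At the point \eqref{tripod}, since $\Pi_\rho$ commutes with $M^2$, the first term equals
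\[
(M^1)^t\diag(\pi)\,\bigl[\diag(M^3w)\,\Pi_\rho\diag(M^3w')\bigr]\,M^2 ,
\]
and similarly for the second. Hence $C_\rho(\tau)=g\,C_\rho(\delta)$ with
\[
g=(M^1)^t\diag(\pi)\otimes(M^2)^t\otimes(M^3)^t\otimes(M^3)^t ,
\]
and Lemma \ref{short} applies with $k=4$. If $m=1$, each $C_\rho$ is quadratic over a linear denominator, and each identity \eqref{circuit} has at most two terms. We get forms of degree at most three.

(c) It is enough to impose \eqref{comm} for eigenvectors $w,w'$ of $G$, and on one isotypic component of $S$ at a time. For $\tau\in\cL_3$, each of $P(w)$ and $P(w')$ sends an isotypic component into a single isotypic component. So each side involves one block of $\tau_{1,2}^{-1}$. The identity is homogeneous of degree one, and clearing two determinants gives degree at most $2m+1$.

(d) Identify each orbit with $G$, acted on by left multiplication. By \eqref{values}, $C_{\rho\sigma\nu}(\delta)$ is supported on triples of states in a common orbit. On every orbit it is given by the same function $\gamma$ on $G^3$. This function is invariant under simultaneous right multiplication, because the projectors commute with right multiplications. Thus the operator
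\[
\beta_{\rho\sigma\nu}=\sum_{g_1,g_2,g_3\in G}\gamma(g_1,g_2,g_3)\;g_1\otimes g_2\otimes g_3
\]
satisfies $\beta_{\rho\sigma\nu}\,\delta=|G|\,C_{\rho\sigma\nu}(\delta)$. These operators commute with $\cA^{\otimes3}$, and their sum is zero because $\sum C_{\rho\sigma\nu}(\delta)=0$.

Let $0$ denote the trivial representation and put $\Pi'_\alpha=\Pi_\alpha\otimes\mathrm{Id}\otimes\mathrm{Id}$. By \eqref{values}, $\Theta_{0\alpha\alpha}(\delta)=|G|^{-1}\Pi'_\alpha\delta$. So the identity
\[
\Pi'_\alpha\,C_{\rho\sigma\nu}(\tau)=\beta_{\rho\sigma\nu}\,\Theta_{0\alpha\alpha}(\tau)
\]
holds at $\delta$. By the transformation rule in (a), it holds at all meaningful points. Clearing its denominators gives degree at most $6m$. The sum of these identities over $\alpha,\rho,\sigma,\nu$ is \eqref{triangle}.

(e) If $G$ is trivial, clear the denominator in \eqref{comm}. If $|G|=2$, then $S$ is the sum of an even and an odd part, both of dimension $m$. When $w$ and $w'$ have the same parity, the two sides in (c) involve the same block, so the degree is $m+1$. For $w$ even and $u$ odd we use instead
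\[
P(\one)P(u)^{-1}P(w)=P(w)P(u)^{-1}P(\one).
\]
Where $P(\one)$ and $P(u)$ are invertible, this is equivalent to \eqref{comm} for $w,u$: both say that $P(\one)^{-1}P(w)$ commutes with $P(\one)^{-1}P(u)$. On vectors of a given parity, the two sides involve the inverse of the same $m\times m$ block of $P(u)$, so the degree is again $m+1$. Finally, as the action is free, a general odd vector has no zero entry. So at a given meaningful point $P(u)$ is invertible for general odd $u$, and such $u$ span the odd part.
\end{proof}

\begin{thm}\label{main}
Let $G$ be any permutation group and $T$ any tree. Let $D$ be given by any applicable case of Proposition \ref{gens}, or let $D=m+1$ if $T$ has no trivalent node. Then $V$ is smooth at every biologically meaningful point $p$, and $I(V)$ is generated in $\OO_{\cL,p}$ by $\codim V$ forms of degree at most $D$. If $m=1$, the same forms can be used at all these points.
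\end{thm}

\begin{proof}
Let $\cF$ consist of $\cF_0$ and of the forms of $\cF_3$ evaluated at the marginals on the fixed triples. In every case $D\ge m+1$, so all these forms have degree at most $D$. By Propositions \ref{tree} and \ref{gens}, $\cF$ satisfies the hypothesis of Lemma \ref{criterion} at every meaningful point. This proves the first assertion.

Now let $m=1$, so that $G$ is transitive and $\cA$ is spanned by the $\Pi_\rho$. For each edge $e$, let the units of the centre of $\C[G]$ act on the tensor product of the copies of $S$ at the leaves below $e$. These sets of leaves are nested or disjoint. The actions therefore commute with each other and with $G$, and define a linear action of a torus on $\cL$.

The factor of this torus attached to $e$ multiplies $M^e$ by an arbitrary unit of $\cA$. The common row sum of the product can be absorbed in $\pi$. So the torus preserves $V$, and all meaningful points lie in one orbit. Each graded piece of $I(V)$ has a basis of eigenvectors of the torus. Choose $\codim V$ eigenvectors of degree at most $D$ with independent differentials at one meaningful point. Their differentials are then independent along the whole orbit.
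\end{proof}

\subsection*{Lower bounds}
The next proof uses the polarization argument for secant varieties, as in \cite{LM04}.

\begin{prop}\label{lower}
Let $m\ge1$.
\begin{enumerate}
\item[(i)] If $G$ is trivial and $\kappa=m$, then for every tree $I(V)$ contains no nonzero form of degree at most $m$.
\item[(ii)] If $G$ is abelian of order at least three and acts freely with $m$ orbits, then polynomials of degree at most $m+1$ do not define $V_3$, even as a set, near any of its points.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Taking the identity on the interior edges shows that $V$ contains all sums of $m$ tensors of rank one. The polarization of a form of degree at most $m$ in $I(V)$ thus vanishes on all tuples of rank one tensors, so it is zero.

(ii) Let $S_a$, for $a$ a character of $G$, be the isotypic components. Each has dimension $m$, and $\cL_3=\bigoplus_{a+b+c=0}S_a\otimes S_b\otimes S_c$. Let $X$ be the cone of points $(\xi_a\otimes\eta_b\otimes\zeta_c)_{a,b,c}$. Let $Y$ be the cone of points $(t_{abc}\,\xi_a\otimes\eta_b\otimes\zeta_c)_{a,b,c}$, with arbitrary scalars $t_{abc}$. Splitting $\delta$ into its $m$ orbits and taking Fourier transforms shows that $V_3$ is the closure of the set of sums of $m$ points of $X$. Let $V'\supset V_3$ be the irreducible variety defined in the same way from $Y$.

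Two zero-sum triples that agree in two positions are equal. Hence an unordered pair of such triples is determined by its three multisets of entries. Consequently, a quadric that is homogeneous for the scalings of the $\xi_a,\eta_b,\zeta_c$ involves only one pair of blocks of $\cL_3$. So $X$ and $Y$ lie on the same quadrics.

Let $F\in I(V_3)$ have degree $m+1$. Its polarization satisfies $F(x_1,x_1,x_2,\dots,x_m)=0$ for all $x_i\in X$. Since $X$ spans $\cL_3$, we have $F(x,x,\cdot,\dots,\cdot)=0$ for $x\in X$, and hence for $x\in Y$. Every term in the expansion of $F(y_1+\dots+y_m)$ has a repeated argument, so $F$ vanishes on $V'$. Multiplying by linear forms gives the same conclusion in lower degrees.

It remains to see that $V'\ne V_3$. The variety $V'$ contains the line $\delta+\C f$ for every invariant tensor $f$ supported on triples of states of one orbit. Since $|G|\ge3$, we can choose $f$ violating \eqref{distinct}. Then \eqref{triangle} fails on this line.
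\end{proof}

For group-based models we can determine all the degrees.

\begin{cor}\label{count}
Consider a group-based model on a tree with $t$ trivalent nodes. The complete intersection of Theorem \ref{main} can be chosen to consist of quadrics and exactly $t(\kappa-1)(\kappa-2)$ cubics. Any system of polynomials that defines $V$ as a set near one of its points has at least this many members of degree greater than two.
\end{cor}

\begin{proof}
Put $c=(\kappa-1)(\kappa-2)$. There are no linear forms in $I(V)$. In the proof of Theorem \ref{main}, $c$ members of $\cF_3$ suffice at each trivalent node. So the differentials of the quadrics of $I(V)$ have rank at least $\codim V-tc$ at a meaningful point. Choosing the eigenvectors of degree two first, we need at most $tc$ cubics.

For the lower bound, let $V'\supset V$ be the toric variety obtained by multiplying \eqref{monomial} by a new parameter $R^v_{x|_v}$ for each trivalent node $v$. Let $\Lambda$ and $\Lambda_3$ be the lattices of relations among the exponent vectors in \eqref{monomial}, for $T$ and for the tripod. The lattice of $V'$ is the kernel of the restriction map $\Lambda\to\Lambda_3^{\,t}$. This map is onto: a relation of the tripod placed on a triple at $v$, with zeros at the other leaves, lies in $\Lambda$ and restricts to zero at all the other nodes. Hence $\dim V'=\dim V+tc$.

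As in the previous proof, $\Lambda_3$ has no nonzero relation of degree at most two. So the elements of $I(V)$ of degree at most two vanish on $V'$. By Krull's theorem, at least $tc$ further equations are needed to cut out $V$ locally in $V'$.
\end{proof}

\begin{example}
The Jukes--Cantor and the two Kimura models have $m=1$, so $D=3$ on every tree. For the 3-parameter model on a trivalent tree, the optimal system has $6(n-2)$ cubics. The strand symmetric model has $m=2$ and falls under case (e), so again $D=3$. The general Markov model on four states has $D=5$, which is optimal. Finally, the symmetric group on six letters acts on the twenty subsets of size three with $m=1$, and it has no simply transitive abelian subgroup. Cubics suffice for this model, whereas all invariants of the general Markov model on twenty states have degree at least $21$.
\end{example}

\section{Smooth points outside the torus}

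In this section the models are group-based. We first produce smooth points with vanishing coordinates. For the tripod, write \eqref{monomial} as $q_{a,b}=\xi_a\eta_b\zeta_{a+b}$, where $(a,b)$ stands for the flow $(a,b,-a-b)$.

\begin{lem}\label{boundary}
Let $H_1,H_2$ be subsets of $H$ containing $0$, and let $\Phi=H_1\times H_2$. Suppose that every $\zeta:H\to\C^*$ with $\zeta_{a+b}\zeta_0=\zeta_a\zeta_b$ for all $(a,b)\in\Phi$ is a multiple of a character. Then $V_3$ is smooth at $\one_\Phi$.
\end{lem}

\begin{proof}
Let $L$ be the group of Laurent monomials in the parameters generated by all the $q_{a,b}$, and $L_\Phi$ the subgroup generated by those with $(a,b)\in\Phi$. Call the parameters $\xi_a$ with $a\notin H_1$ and $\eta_b$ with $b\notin H_2$ \emph{outer}.

Take a point of the parameter torus at which $L_\Phi$ is trivial. By hypothesis $\zeta=\zeta_0\chi$ for a character $\chi$. Then $\xi=\xi_0\chi^{-1}$ on $H_1$ and $\eta=\eta_0\chi^{-1}$ on $H_2$. Changing only the outer parameters, we can thus make all of $L$ trivial. So an element of $L$ that involves no outer parameter is trivial wherever $L_\Phi$ is, and hence lies in $L_\Phi$.

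Divide $q_{a,b}$ by $q_{a,0}$ if $a\notin H_1$, and by $q_{0,b}$ if $b\notin H_2$. The result lies in $L_\Phi$. After inverting the coordinates in $\Phi$, the coordinate ring of $V_3$ therefore becomes
\[
\C[L_\Phi]\,[\,q_{a,0},\,q_{0,b}: a\notin H_1,\ b\notin H_2\,].
\]
The adjoined elements involve distinct outer parameters, so this is a polynomial ring over a Laurent polynomial ring.
\end{proof}

For the Kimura model, $H_1=\{\mathtt A,\mathtt G,\mathtt T\}$ and $H_2=H$ satisfy the hypothesis. So the points of the tripod variety at which only $P^1_{\mathtt C}$ vanishes are smooth. These points are listed as singular in \cite{CF08}, on the basis of a quotient presentation that was later corrected in \cite[\S2.2]{CFM15}. We do not use that presentation.

\begin{thm}\label{kimura}
For the Kimura 3-parameter model on a trivalent tree, $I(V)$ is generated at every smooth point of $V$ by $\codim V$ binomials of degrees two and three.
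\end{thm}

\begin{proof}
\emph{Step 1: the quartics of the tripod.} Let $\Phi_3$ be the set of the eight flows of the tripod with $x_1\in\{\mathtt A,\mathtt T\}$. Their lattice of relations has rank one, and $V_3\cap\C^{\Phi_3}$ is the hypersurface defined by
\[
h=\q{AAA}\q{ATT}\q{TCG}\q{TGC}-\q{ACC}\q{AGG}\q{TAT}\q{TTA}.
\]
Permutations of the leaves, automorphisms of $H$ and translations by flows preserve $V_3$. They carry $(\Phi_3,h)$, up to the sign of $h$, to $18$ pairs, one for each leaf and each two-element subset of $H$.

The ideal $I(V_3)$ is minimally generated by $16$ cubics and $18$ quartics \cite[\S5]{SS05}. Our $18$ quartics have distinct multidegrees. None lies in the ideal generated by the cubics, since these vanish on $\C^{\Phi_3}$ and its images. So they can be taken as the quartic generators. Now
\begin{align*}
\q{CAC}\,h={}&\q{AAA}\q{TGC}\,(\q{CAC}\q{ATT}\q{TCG}-\q{CTG}\q{ACC}\q{TAT})\\
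&+\q{ACC}\q{TAT}\,(\q{AAA}\q{TGC}\q{CTG}-\q{CAC}\q{AGG}\q{TTA}),
\end{align*}
and both brackets lie in $I(V_3)$. Translations by $\Phi_3$ act transitively on its complement. Hence $q_yh$ lies in the ideal generated by the cubics for every $y\notin\Phi_3$.

\emph{Step 2: at a smooth point $p$, for each edge $e$, the flows $x$ with $q_x(p)\ne0$ take at least three values $x_e$.} Suppose not. Then $p\in\C^\Phi$, where $\Phi$ is defined by restricting $x_e$ to two values. The singular locus is closed and invariant under the torus, so by subsection \ref{fourier} the point $\one_\Phi$ is smooth.

Let $v$ be an interior node on $e$. Define $\iota:V_3\to V$ by $\iota(q)_x=q_{x|_v}$, and let $\mu:V\to V_3$ be the marginal on a triple at $v$. Then $\mu\iota$ is the identity, and up to the symmetries above $\iota(\one_{\Phi_3})=\one_\Phi$. So the local ring of $V_3$ at $\one_{\Phi_3}$ is a retract of a regular local ring. It is then regular, because the natural map $\operatorname{Sym}(\mathfrak m/\mathfrak m^2)\to\operatorname{gr}_{\mathfrak m}\OO$ is a retract of an isomorphism.

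To get a contradiction, take $P^l_{\mathtt A}=P^l_{\mathtt T}=1$ for $l=1,2,3$, and
\[
P^1_{\mathtt C}=su,\quad P^1_{\mathtt G}=0,\quad P^2_{\mathtt C}=P^2_{\mathtt G}=u^{-1},\quad P^3_{\mathtt C}=P^3_{\mathtt G}=u .
\]
Letting $u\to0$, we see that $V_3$ contains the line $\one_{\Phi_3}+s(e_{\mathtt{CCA}}+e_{\mathtt{CGT}})$. Exchanging $\mathtt C$ with $\mathtt G$, and leaf 2 with leaf 3, gives four lines in all. Their directions have disjoint supports outside $\Phi_3$. Since $\dim(V_3\cap\C^{\Phi_3})=7$, the tangent space at $\one_{\Phi_3}$ has dimension at least $11$. But $\dim V_3=10$.

\emph{Step 3: generation.} Let $N$ be the product of the coordinates that do not vanish at the smooth point $p$. Let $\mathfrak a$ be the ideal generated by the binomials of degree at most three in $I(V)$. It suffices to show that $N(Q-Q')\in\mathfrak a$ for each difference of monomials $Q-Q'\in I(V)$. We use the gluing argument of \cite[\S4]{SS05}.

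By Steps 1 and 2, for each interior node $v$ the ideal $N|_v\cdot I(V_3)$ is contained in the ideal generated by the cubic binomials of $I(V_3)$. So $(NQ)|_v$ can be turned into $(NQ')|_v$ by moves, each replacing one term of a cubic binomial by the other. Such a move extends to $T$: redistribute the branches at $v$ among the three flows involved. The extended move is given by a cubic binomial of $I(V)$, and it does not change the restriction of the monomial to any other node.

Treating the nodes in turn, we find that $NQ$ is congruent modulo $\mathfrak a$ to a monomial with the same restriction as $NQ'$ at every node. Two such monomials differ only in how the local flows are matched across the interior edges. Each matching can be changed by transpositions, which exchange the halves of two flows that agree on the edge. These exchanges are quadratic binomials of $I(V)$. Hence $N(Q-Q')\in\mathfrak a$.

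Thus $\mathfrak a$ and $I(V)$ agree at $p$. As $p$ is smooth, $\codim V$ of the generators of $\mathfrak a$ suffice.
\end{proof}

The theorem does not extend to all abelian groups, so in Theorem \ref{main} the meaningful points cannot be replaced by all the smooth points, even when $m=1$.

\begin{prop}\label{cyclic}
Let $d\ge1$, $k=2d+2$ and $H=\ZZ/(k^2)$. Then $V_3$ has a smooth point with $q_0=1$ near which it is not defined, even as a set, by polynomials of degree at most $d$.
\end{prop}

\begin{proof}
Take $H_1=H\setminus\{\pm1,\dots,\pm d\}$, $H_2=\{0,1,k\}$ and $\Phi=H_1\times H_2$. Suppose that $\zeta:H\to\C^*$ satisfies
\begin{equation}\label{geometric}
\zeta_{a+1}=\alpha\zeta_a\quad(a\in H_1),\qquad\zeta_{a+k}=\beta\zeta_a\quad(a\in H_1\setminus\{0\})
\end{equation}
for some constants $\alpha,\beta$. If $a\notin H_1$, then $a-k$ and $a+1-k$ lie in $H_1\setminus\{0\}$, so $\zeta_{a+1}/\zeta_a=\zeta_{a+1-k}/\zeta_{a-k}=\alpha$. Thus $\zeta$ is a multiple of a character and $\beta=\alpha^k$. By Lemma \ref{boundary}, $\one_\Phi$ is a smooth point.

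Let $p_s$ be obtained from $\one_\Phi$ by setting $q_{0,k}=s\in\C^*$. If $p_s\in V_3$, then it lies in the torus orbit of $\one_\Phi$. The corresponding parameters satisfy \eqref{geometric} with $\alpha=\eta_0/\eta_1$ and $\beta=\eta_0/\eta_k$, which gives $s=\alpha^k/\beta=1$. It is therefore enough to show that each binomial of $I(V_3)$ of degree at most $d$ vanishes at all the points $p_s$.

In such a binomial, either both monomials are supported in $\Phi$ or neither is. In the second case it vanishes at $p_s$. In the first case we must show that $q_{0,k}$ has the same exponent in both monomials.

Regard $(a,b)\in\Phi$ as an edge from a vertex $\xi_a$ to a vertex $\zeta_{a+b}$. The difference of the exponents is a circulation on this bipartite graph, supported on at most $2d$ edges. If it is nonzero on $(0,k)$, then this edge lies on a cycle of length at most $2d$. Follow the cycle from $\xi_0$, starting with this edge. Record the index of the current vertex as $i+jk$, where edges with $b=1$ change $i$ and edges with $b=k$ change $j$. There are at most $d$ steps in each direction, so $|i|,|j|\le d$ throughout, and such a pair $(i,j)$ is determined by $i+jk\in H$. The cycle must therefore return from $j=1$ to $j=0$, along an edge $(i,k)$ with $|i|\le d$ and $i\in H_1$. This forces $i=0$, so the cycle uses the edge $(0,k)$ twice, a contradiction.
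\end{proof}

\end{document}
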